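\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,tikz-cd,enumerate}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\twop}{2\text{-}\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\all}{\mathrm{all}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\MAP}{\mathrm{MAP}}
\newcommand{\Fun}{\mathrm{Fun}}
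\newcommand{\FUN}{\mathrm{FUN}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\SPAN}{\mathrm{SPAN}}
\newcommand{\BISPAN}{\mathrm{BISPAN}}
\newcommand{\Bisp}{\mathrm{Bisp}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\CATI}{\mathrm{CAT}_{\infty}}
\newcommand{\ADJ}{\mathrm{ADJ}}
\newcommand{\isoto}{\xrightarrow{\sim}}
\newcommand{\icat}{$\infty$-category}
\newcommand{\icats}{$\infty$-categories}
\newcommand{\itcat}{$(\infty,2)$-category}
\newcommand{\itcats}{$(\infty,2)$-categories}
\DeclareMathOperator*{\colim}{colim}

\title{Exact Squares and the Universal Property of Bispans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elmanto and Haugseng showed that the \itcat{} of bispans in an \icat{} $\cC$, with cartesian 2-morphisms, arises from spans in $\cC$ by adding left adjoints subject to base change and distributivity. We strengthen this theorem in three ways. We allow non-cartesian 2-morphisms; when all of them are included, bispans arise from $\cC^{\op}$ itself by adding left and right adjoints. We drop the assumption that distributivity diagrams exist; the description of 2-morphisms between bispans remains valid, and every morphism is a bispan exactly when the assumption holds. Finally, we let $\cC$ be an \itcat{}, and give a necessary and sufficient condition for the corresponding description of 2-morphisms. These results come from a general theorem that determines when adding adjoints to an \itcat{} produces spans. As an application, we identify bispans in any $\infty$-topos with internal polynomial functors, as Elmanto and Haugseng expected.
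\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many constructions in homotopy theory and geometry come with pullbacks and with two kinds of pushforward, one of which distributes over the other. Elmanto and Haugseng \cite{EH} organized such structures as functors out of an \itcat{} of \emph{bispans}, and proved a universal property for it. In this paper we extend their theorem to arbitrary morphisms of bispans, to bases in which distributivity diagrams need not exist, and to bases that are themselves \itcats{}.

\subsection{Bispans and their morphisms}
Let $\cV$ be an \icat{} with finite products that distribute over finite coproducts. A bispan of finite sets
\begin{equation}\label{eq:bispan}
X \xleftarrow{s} E \xrightarrow{f} B \xrightarrow{l} Y
\end{equation}
determines a functor $l_{\oplus}f_{\otimes}s^{*}\colon \cV^{X}\to\cV^{Y}$, which takes $(v_{x})_{x\in X}$ to the family
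\[ y \mapsto \coprod_{b\in B_{y}}\ \prod_{e\in E_{b}} v_{s(e)}. \]
We get a natural transformation between two such functors from every commutative diagram
\begin{equation}\label{eq:mor}
\begin{tikzcd}
 & E \arrow{dl}[swap]{s} \arrow{r}{f} & B \arrow[equal]{d} \arrow{dr}{l} \\
X & E'\times_{B'}B \arrow{u}{k} \arrow{r} \arrow{d} & B \arrow{d}{h} & Y. \\
 & E' \arrow{ul}{s'} \arrow{r}[swap]{f'} & B' \arrow{ur}[swap]{l'}
\end{tikzcd}
\end{equation}
Here $h$ says where each summand goes, and $k$ says where each factor of the target comes from. These are the morphisms of polynomials of Gambino and Kock \cite{GK}. Only the \emph{cartesian} ones, where $k$ is invertible, occur in \cite{EH}. They do not produce the diagonal $v\to v\times v$ or the projections, and so they cannot express that $f_{\otimes}$ is right adjoint to $f^{*}$.

\subsection{The universal property of bispans}
Let $\cC$ be an \icat{} with two classes of morphisms $F$ and $L$, both closed under composition and base change, and consider bispans \eqref{eq:bispan} with $f\in F$ and $l\in L$. One calls $(\cC,F,L)$ a \emph{bispan triple} if the dependent product of a morphism in $L$ along a morphism in $F$ always exists and lies in $L$. Such a dependent product is recorded by a \emph{distributivity diagram}. For a bispan triple, the main theorem of Elmanto and Haugseng \cite[Theorem 2.5.1]{EH} says that bispans and their cartesian morphisms form the \itcat{} that corepresents \emph{$L$-distributive} functors out of the \icat{} $\Span_{F}(\cC)$. These are the functors for which $l^{*}$ has a left adjoint $l_{\oplus}$ for $l\in L$, subject to base change and to one condition for each distributivity diagram.

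Now let $P$ be a third class of morphisms, closed under composition and base change. We enlarge $\Span_{F}(\cC)$ to an \itcat{} $\SPAN^{P}_{F}(\cC)$, whose 2-morphisms are the maps of spans that lie in $P$, read backwards. The notion of an $L$-distributive functor makes sense on this \itcat{}. It also makes sense when we do not have a bispan triple, if we use those distributivity diagrams that exist. Our first result is the following (see Proposition~\ref{propn:univ} and Theorem~\ref{thm:bispan}):

\begin{thm}\label{thm:A}
For any $\cC$, $F$, $L$ and $P$ as above, the $L$-distributive functors out of $\SPAN^{P}_{F}(\cC)$ are corepresented by an \itcat{} $\BISPAN^{P}_{F,L}(\cC)$ with the same objects as $\cC$. Moreover:
\begin{enumerate}[(i)]
\item The bispans from $X$ to $Y$ and the diagrams \eqref{eq:mor} with $k\in P$ form a full subcategory of the \icat{} of morphisms from $X$ to $Y$.
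\item Every morphism is a bispan if and only if $(\cC,F,L)$ is a bispan triple.
\item If $P$ contains all morphisms, then functors $\BISPAN^{\all}_{F,L}(\cC)\to\cX$ correspond to functors $\cC^{\op}\to\cX$ that have left adjoints along $L$ and right adjoints along $F$, satisfying base change and distributivity.
\end{enumerate}
\end{thm}

The theorem of Elmanto and Haugseng is the case of a bispan triple where $P$ consists of the equivalences. In (iii) the multiplicative pushforward is no longer part of the input: extending a functor from $\cC^{\op}$ to bispans is a property, which can be checked in the homotopy 2-category of $\cX$. For an ordinary locally cartesian closed category with $F=L=\all$, and with bicategories as targets, (iii) is a theorem of Walker \cite{Walker}.

\subsection{Bispans in $(\infty,2)$-categories}
Part (iii) suggests replacing $\cC$ by an \itcat{}. The basic example is the \itcat{} of \icats{}, where the two pushforwards are left and right Kan extensions. Say that $l\colon B\to Y$ has \emph{cofinal fibres} if for every $g\colon T\to Y$ the lifts of $g$ to $B$ are cofinal among the pairs $(h\colon T\to B,\ lh\to g)$, and define \emph{coinitial fibres} dually. These are representable versions of Grothendieck's proper and smooth functors \cite{MalHtpy}; they hold for cocartesian and cartesian fibrations, respectively. We prove (see Proposition~\ref{propn:univ} and Theorem~\ref{thm:bispan2}):

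\begin{thm}\label{thm:B}
Let $\cC$ be an \itcat{} with two classes of morphisms $F$ and $L$ that are closed under composition and base change. There is an \itcat{} $\BISPAN^{\all}_{F,L}(\cC)$ with the universal property of Theorem~\ref{thm:A}(iii), and for a bispan triple all of its morphisms are bispans. The spaces of 2-morphisms between bispans are computed by the formula
\[ \colim_{h\in\cC_{/Y}(B,B')}\ \colim_{k\in\cC_{/B}(E'\times_{B'}B,\,E)^{\op}} \Map(s\circ k,\ s'\circ\mathrm{pr}_{E'}), \]
through the canonical maps \eqref{eq:a} and \eqref{eq:b}, if and only if the morphisms in $L$ have cofinal fibres and those in $F$ have coinitial fibres.
\end{thm}

Polynomials in ordinary 2-categories were studied by Weber \cite{Weber}. We do not know of an earlier universal property for them of this kind.

\subsection{The universal property of spans}
Following an idea of Street \cite{Street} (see also \cite{BG}), Elmanto and Haugseng view bispans as spans in $\Span_{F}(\cC)^{\op}$. This lets them apply the universal property of spans, which goes back to Hermida \cite{Hermida} and Gaitsgory--Rozenblyum \cite{GR} and was proved for \icats{} by Macpherson \cite{Mac} and Stefanich \cite{Ste}. That result starts from an \icat{}, and so does its extension to two classes of adjoints by Cnossen, Lenz and Linskens \cite{CLL}. Since $\SPAN^{P}_{F}(\cC)$ has non-invertible 2-morphisms, we need a version that starts from an \itcat{}.

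Let then $\cB$ be an \itcat{}, let $L$ be a class of morphisms closed under composition, and let $Q$ be any set of lax squares with two parallel sides in $L$. We write $\cU_{Q}$ for the result of adding left adjoints $l_{\oplus}$ to $\cB^{\op}$ for $l \in L$ and inverting the mates of the squares in $Q$. We call a square \emph{exact} if every functor $\cB(T,-)$ takes it to a square of \icats{} that satisfies base change for left Kan extensions. (For squares of categories this notion is due to Guitart \cite{Guitart} and, in homotopical form, to Maltsiniotis \cite{MalExact}.) We prove (see Theorems~\ref{thm:maps} and~\ref{thm:spans}):

\begin{thm}\label{thm:C}
Let $\cB$, $L$ and $Q$ be as above.
\begin{enumerate}[(i)]
\item The canonical maps
\[ \colim_{(h,\ lh\to g)}\Map(s,s'h)\to\Map(s^{*},\,g^{*}l_{\oplus}s'^{*}) \]
to spaces of 2-morphisms in $\cU_{Q}$ are all equivalences if and only if every square in $Q$ is exact.
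\item An \itcat{} of $L$-spans in $\cB$ (Definition~\ref{defn:spans}) exists if and only if every cospan with one leg in $L$ can be completed to an exact square whose opposite side is in $L$. It is then unique, and it is $\cU_{Q}$ for any set $Q$ of exact squares that provides such completions.
\end{enumerate}
\end{thm}

As in \cite{Mac,EH,CLL}, we begin by observing that the mapping \icats{} of $\cU_{Q}$ form a free adjointable functor. Those papers go on to build an explicit model of this functor. We instead compute its mapping spaces from freeness alone, by mapping it into a comma \icat{}. This adapts Freyd's gluing argument for free categorical structures \cite{LS}, and the lemma it proves is the characteristic property of Kock's lax idempotent monads \cite{Kock}. The argument does not use pullbacks, which is why Theorem~\ref{thm:A}(i) needs no distributivity diagrams.

Adding adjoints without base change was studied by Dawson, Par\'e and Pronk \cite{DPP} and, for \itcats{}, by Abell\'an \cite{Abellan}. Chu \cite{Chu} considers universal constructions like $\cU_{Q}$ for presentable \itcats{}. For ordinary 2-categories, Manuell and Sousa \cite{MS} give a calculus of fractions with prescribed Beck--Chevalley squares, in which the new adjunctions have invertible units.

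\subsection{Internal polynomial functors}
Bispans of spaces are equivalent to polynomial functors between slices of the \icat{} of spaces; see \cite{GHK} and \cite[Corollary 3.3.5]{EH}. Elmanto and Haugseng expected an analogue for every $\infty$-topos, formulated with internal \icats{} \cite[Remark 3.3.6]{EH}. In \S\ref{subsec:topos} we deduce this from Theorem~\ref{thm:A}, for all locally cartesian closed \icats{} with a terminal object, and for arbitrary as well as cartesian transformations. For ordinary categories the corresponding results are due to Gambino--Kock \cite{GK} and Kock--Kock \cite{KK}.

\subsection{Notation}
\begin{itemize}
\item $\cS$ is the \icat{} of spaces and $\CATI$ the \itcat{} of \icats{}. We take the base $\cB$ or $\cC$ to be small, enlarging the universe if necessary, and allow targets to be large.
\item $\cB(X,Y)$ is the \icat{} of morphisms in an \itcat{} $\cB$, and $\Map$ denotes mapping spaces in an \icat{}. We write $\FUN$ for \itcats{} of functors and $\MAP(G,H)$ for the \icat{} of natural transformations from $G$ to $H$.
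\item $\cB^{\op}$ and $\cB^{\twop}$ are obtained by reversing the 1-morphisms and the 2-morphisms, respectively.
\item For a functor $\Phi$ out of $\cB^{\op}$ we put $g^{*}:=\Phi(g)$. A 2-morphism $\alpha\colon g\to g'$ gives $\alpha^{*}\colon g^{*}\to g'^{*}$.
\item When a functor is essentially surjective, we use the objects of its source as the objects of its target. Classes of morphisms are understood relative to this choice.
\end{itemize}

\section{Exact squares and distributive functors}

\subsection{Adjointable functors}
In this subsection we construct the universal objects that the rest of the section will compute. We rely on three facts about \itcats{}.
\begin{enumerate}
\item[(Y)] For $H\colon\cB^{\op}\to\CATI$, evaluation at the identity gives an equivalence $\MAP(\cB(-,X),H)\simeq H(X)$, and the representable functors generate all such functors under colimits and products with \icats{} \cite{Hinich}.
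\item[(A)] Restriction to the right adjoint in the universal adjunction $\ADJ$ identifies $\Map(\ADJ,\cX)$ with the space of right adjoint morphisms in $\cX$ \cite{RV}.
\item[(F)] A morphism in $\FUN(\cY,\cX)$ has a left adjoint if and only if its components have left adjoints and the mates of its naturality squares are invertible \cite[Proposition 2.1.5]{EH}. The same holds for right adjoints.
\end{enumerate}

Until the end of \S\ref{subsec:spans} we fix an \itcat{} $\cB$ and a class of morphisms $L$ that contains the identities and is closed under composition and under equivalence of parallel morphisms.

\begin{defn}
An \emph{$L$-square} is a diagram
\begin{equation}\label{eq:square}
\begin{tikzcd}
B' \arrow{r}{g'} \arrow{d}[swap]{l'} & B \arrow{d}{l} \\
Y' \arrow{r}[swap]{g} & Y
\end{tikzcd}
\end{equation}
with $l,l'\in L$, together with a 2-morphism $\sigma\colon lg'\to gl'$, which need not be invertible. We say that $\sigma$ \emph{completes} the cospan $(l,g)$. A set $Q$ of $L$-squares is \emph{sufficient} if every cospan $(l,g)$ with $l\in L$ is completed by a horizontal pasting of squares in $Q$.
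\end{defn}

\begin{defn}
A functor $\Phi\colon\cB^{\op}\to\cX$ is \emph{left $L$-preadjointable} if $l^{*}$ has a left adjoint $l_{\oplus}$ for every $l\in L$. An $L$-square then has a \emph{mate}
\[ \beta_{\sigma}\colon l'_{\oplus}g'^{*}\to l'_{\oplus}g'^{*}l^{*}l_{\oplus}\xrightarrow{\sigma^{*}} l'_{\oplus}l'^{*}g^{*}l_{\oplus}\to g^{*}l_{\oplus}. \]
For a set $Q$ of $L$-squares, we call $\Phi$ \emph{$Q$-adjointable} if $\beta_{\sigma}$ is invertible for all $\sigma\in Q$. A natural transformation $\rho$ between left $L$-preadjointable functors is \emph{$L$-adjointable} if the mates $l_{\oplus}\rho\to\rho\, l_{\oplus}$ of its naturality squares are invertible for $l\in L$. The $Q$-adjointable functors and $L$-adjointable transformations span a locally full sub-\itcat{} $\FUN_{Q}(\cB^{\op},\cX)$ of $\FUN(\cB^{\op},\cX)$.
\end{defn}

\begin{propn}\label{propn:exists}
There is an essentially surjective $Q$-adjointable functor $i\colon\cB^{\op}\to\cU_{Q}$, with $\cU_{Q}$ small, that induces an equivalence
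\[ \FUN(\cU_{Q},\cX)\isoto\FUN_{Q}(\cB^{\op},\cX) \]
for every \itcat{} $\cX$.
\end{propn}
\begin{proof}
We argue as in \cite[\S 2.3]{EH}. Form the pushout of $\cB^{\op}$ along one copy of $\Delta^{1}\to\ADJ$ for each $l\in L$. Then, for each $\sigma\in Q$, invert $\beta_{\sigma}$ by a pushout along the map from the free 2-morphism to $\Delta^{1}$. By (A), the result $\cU_{Q}$ corepresents the space of $Q$-adjointable functors. By (F), a functor $\cB^{\op}\to\FUN(\cY,\cX)$ is $Q$-adjointable exactly when its transpose takes $\cY$ into $\FUN_{Q}(\cB^{\op},\cX)$. This gives the equivalence of \itcats{}. Finally, $i$ is still $Q$-adjointable as a functor to the full sub-\itcat{} on its image. The identity of $\cU_{Q}$ therefore factors through this sub-\itcat{}.
\end{proof}

\begin{notation}
For $X\in\cB$, let $G_{X}:=\cU_{Q}(X,i(-))\colon\cB^{\op}\to\CATI$. This functor is $Q$-adjointable. By Proposition~\ref{propn:exists} and (Y), it is freely generated by $\id_{X}$: for every $Q$-adjointable $H\colon\cB^{\op}\to\CATI$, evaluation at $\id_{X}$ is an equivalence
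\begin{equation}\label{eq:free}
\MAP^{L}(G_{X},H)\isoto H(X).
\end{equation}
Here $\MAP^{L}$ is the full subcategory of $\MAP$ on the $L$-adjointable transformations.
\end{notation}

\begin{lemma}\label{lem:gen}
If $Q$ is sufficient, then every morphism $X\to Y$ in $\cU_{Q}$ is equivalent to $l_{\oplus}s^{*}$ for some span $X\xleftarrow{s}B\xrightarrow{l}Y$ with $l\in L$.
\end{lemma}
\begin{proof}
Let $H(Y)\subseteq G_{X}(Y)$ be the full subcategory of such morphisms. These subcategories are preserved by all $g^{*}$, because $Q$ is sufficient and mates are compatible with pasting. They are preserved by all $l_{\oplus}$, because $L$ is closed under composition. So $H$ is a $Q$-adjointable subfunctor that contains $\id_{X}$, and its inclusion is $L$-adjointable. By \eqref{eq:free}, the identity of $G_{X}$ factors through $H$.
\end{proof}

\subsection{Exact squares}
We now introduce the squares for which $\cU_{Q}$ can be computed. We call a functor \emph{cofinal} if restriction along it preserves colimits. We will often use that right adjoints are cofinal, and that if $u$ is cofinal, then $v$ is cofinal if and only if $vu$ is \cite[Proposition 4.1.1.3]{HTT}.

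\begin{notation}
For $l\colon B\to Y$ and $g\colon T\to Y$ we put
\[ \cB(T,B)_{/g}:=\cB(T,B)\times_{\cB(T,Y)}\cB(T,Y)_{/g}. \]
Its objects are pairs $(h\colon T\to B,\ \alpha\colon lh\to g)$. The full subcategory where $\alpha$ is invertible is the fibre of $\cB(T,B)\to\cB(T,Y)$ at $g$, which we denote by $\cB_{/Y}(T,B)$.
\end{notation}

\begin{lemma}\label{lem:cofinal}
A functor $J\to\cB(T,B)_{/g}$, $j\mapsto(h_{j},\alpha_{j})$, is cofinal if and only if for every $a\colon T\to B$ the induced map
\[ \colim_{j\in J}\Map(a,h_{j})\to\Map(la,g) \]
is an equivalence.
\end{lemma}
\begin{proof}
The fibre of this map at $\alpha$ is $\colim_{j}\Map((a,\alpha),(h_{j},\alpha_{j}))$, which is the classifying space of $J_{(a,\alpha)/}$. By \cite[Theorem 4.1.3.1]{HTT}, the functor is cofinal exactly when all these spaces are contractible.
\end{proof}

\begin{defn}
An $L$-square \eqref{eq:square} and a morphism $k\colon T\to Y'$ determine a functor
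\[ \sigma_{k}\colon\cB(T,B')_{/k}\to\cB(T,B)_{/gk},\qquad (h,\alpha)\mapsto(g'h,\ g\alpha\circ\sigma h). \]
We say that $\sigma$ is \emph{exact} if $\sigma_{k}$ is cofinal for all $T$ and $k$.
\end{defn}

\begin{defn}
A morphism $l\colon B\to Y$ has \emph{cofinal fibres} if the inclusion $\cB_{/Y}(T,B)\to\cB(T,B)_{/g}$ is cofinal for every $g\colon T\to Y$. It has \emph{coinitial fibres} if it has cofinal fibres in $\cB^{\twop}$. It is \emph{discrete} if $\cB(T,B)\to\cB(T,Y)$ is a left fibration for every $T$.
\end{defn}

If each $\cB(T,B)\to\cB(T,Y)$ is a cocartesian fibration, then $l$ has cofinal fibres, since cocartesian transport is left adjoint to the inclusion of the fibre. This applies in particular to discrete morphisms.

\begin{lemma}\label{lem:fibres}
Consider the following condition on an $L$-square \eqref{eq:square}:
\begin{enumerate}
\item[$(*)$] $\sigma$ is invertible, and for every $k\colon T\to Y'$ the functor $\sigma_{k}$ restricts to an equivalence $\cB_{/Y'}(T,B')\to\cB_{/Y}(T,B)$.
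\end{enumerate}
If $l$ and $l'$ have cofinal fibres, then $(*)$ implies that $\sigma$ is exact. If $l$ and $l'$ are discrete, then the converse also holds.
\end{lemma}
\begin{proof}
The first claim follows from the cancellation property of cofinal functors. For the second, suppose that $\sigma$ is exact. Then $\sigma_{k}$ restricts to a cofinal functor $u$ from the $\infty$-groupoid $J:=\cB_{/Y'}(T,B')$ to $\cB(T,B)_{/gk}$. Let $j\in J$. Cocartesian transport gives a map $u(j)\to v$ with $v\in\cB_{/Y}(T,B)$, and cofinality gives a map $v\to u(j')$. As $J_{u(j)/}$ is a contractible $\infty$-groupoid, the composite $u(j)\to u(j')$ is equivalent there to the identity of $u(j)$, so it is invertible. Thus $u(j)$ is a retract of $v$, and hence lies in $\cB_{/Y}(T,B)$. For $k=l'$ and $j=\id_{B'}$ this says that $\sigma$ is invertible. In general we obtain a map of $\infty$-groupoids $J\to\cB_{/Y}(T,B)$. It is an equivalence, because both sides map to $\cB(T,B)_{/gk}$ by cofinal functors, and these are weak homotopy equivalences.
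\end{proof}

\subsection{Mapping spaces and gluing}
Our goal in this subsection is to compute the 2-morphisms in $\cU_{Q}$ whose source comes from $\cB$. We first define the comparison maps.

\begin{construction}\label{const:theta}
Let $\Phi\colon\cB^{\op}\to\cX$ be left $L$-preadjointable, let $l\colon B\to Y$ be in $L$, and let $g\colon T\to Y$. Precomposition with $l^{*}$ is left adjoint to precomposition with $l_{\oplus}$. For $(h,\alpha)\in\cB(T,B)_{/g}$, the transpose of $\alpha^{*}\colon h^{*}l^{*}\to g^{*}$ is a 2-morphism
\[ \theta_{h,\alpha}\colon h^{*}\to h^{*}l^{*}l_{\oplus}\to g^{*}l_{\oplus}, \]
and these form a cocone indexed by $\cB(T,B)_{/g}$. For morphisms $u\colon\Phi X\to\Phi T$ and $z\colon\Phi X\to\Phi B$ we get a map
\begin{equation}\label{eq:gamma}
\colim_{(h,\alpha)\in\cB(T,B)_{/g}}\Map(u,h^{*}z)\to\Map(u,g^{*}l_{\oplus}z).
\end{equation}
For an $L$-square \eqref{eq:square} and $k\colon T\to Y'$, there is an equivalence of cocones indexed by $\cB(T,B')_{/k}$,
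\begin{equation}\label{eq:compat}
k^{*}\beta_{\sigma}\circ\theta_{h,\alpha}\,g'^{*}\simeq\theta_{\sigma_{k}(h,\alpha)}.
\end{equation}
Indeed, both sides are obtained from the transpose $g'^{*}\to l'^{*}g^{*}l_{\oplus}$ of $\beta_{\sigma}$ by applying $h^{*}$ and composing with $\alpha^{*}g^{*}l_{\oplus}$.
\end{construction}

\begin{thm}\label{thm:maps}
For a set $Q$ of $L$-squares and the functor $i\colon\cB^{\op}\to\cU_{Q}$, the following are equivalent:
\begin{enumerate}[(a)]
\item Every square in $Q$ is exact.
\item The functor $i$ is locally fully faithful, and \eqref{eq:gamma} is an equivalence whenever $u=s^{*}$ for a morphism $s$ of $\cB$.
\item The functor $i$ is locally fully faithful, and \eqref{eq:gamma} is an equivalence whenever $u=s^{*}$ and $z=s'^{*}$ for morphisms $s,s'$ of $\cB$.
\end{enumerate}
\end{thm}

The main ingredient is the following gluing lemma, which holds for every $Q$.

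\begin{lemma}\label{lem:glue}
Let $H\colon\cB^{\op}\to\CATI$ be $Q$-adjointable and let $\rho,\nu\colon G_{X}\to H$ be natural transformations. If $\rho$ is $L$-adjointable, then evaluation at $\id_{X}$ is an equivalence
\[ \Map(\rho,\nu)\isoto\Map_{H(X)}(\rho(\id_{X}),\nu(\id_{X})). \]
\end{lemma}
\begin{proof}
Put $G:=G_{X}$ and $K:=H^{\Delta^{1}}\times_{H}G$, where the pullback is formed using the target map and $\nu$. An object of $K(B)$ is a triple $(u,z,\phi)$ with $u\in H(B)$, $z\in G(B)$ and $\phi\colon u\to\nu z$. The projection $p\colon K\to H\times G$ is objectwise conservative.

Let $l\colon B\to Y$ be in $L$. Given $(u,z,\phi)\in K(B)$, let $\phi'\colon l_{\oplus}u\to\nu l_{\oplus}z$ be the transpose of
\[ u\xrightarrow{\phi}\nu z\to\nu l^{*}l_{\oplus}z\simeq l^{*}\nu l_{\oplus}z. \]
The two units then form a morphism $(u,z,\phi)\to l^{*}(l_{\oplus}u,l_{\oplus}z,\phi')$. For an object $(u_{1},z_{1},\phi_{1})$ of $K(Y)$, the map that it induces on mapping spaces is
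\begin{multline*}
\Map(l_{\oplus}u,u_{1})\times_{\Map(l_{\oplus}u,\nu z_{1})}\Map(l_{\oplus}z,z_{1})\\
\to\Map(u,l^{*}u_{1})\times_{\Map(u,l^{*}\nu z_{1})}\Map(z,l^{*}z_{1}),
\end{multline*}
and this is an equivalence on each of the three terms. So $K$ is left $L$-preadjointable and $p$ is $L$-adjointable. In particular $p$ takes mates to mates. As $p$ is conservative, it follows that $K$ is $Q$-adjointable, and that a transformation $\chi\colon G\to K$ is $L$-adjointable as soon as $p\chi$ is.

The space $\Map(\rho,\nu)$ is the fibre of $\MAP(G,K)\to\MAP(G,H\times G)$ at $(\rho,\id_{G})$. By what we just showed, it is also the fibre of $\MAP^{L}(G,K)\to\MAP^{L}(G,H\times G)$ at this point. By \eqref{eq:free} this is the fibre of $K(X)\to H(X)\times G(X)$ at $(\rho(\id_{X}),\id_{X})$, which is $\Map(\rho(\id_{X}),\nu(\id_{X}))$.
\end{proof}

The next lemma will give all our converse statements.

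\begin{lemma}\label{lem:converse}
Let $\Phi\colon\cB^{\op}\to\cX$ be left $L$-preadjointable and locally fully faithful, and let $\sigma$ be an $L$-square \eqref{eq:square} whose mate is invertible. Suppose given $k\colon T\to Y'$ and a functor $J\to\cB(T,B')_{/k}$, $j\mapsto(h_{j},\alpha_{j})$, such that the map
\[ \colim_{j\in J}\Map(a^{*},h_{j}^{*}g'^{*})\to\Map(a^{*},k^{*}l'_{\oplus}g'^{*}) \]
induced by $\theta$ is an equivalence for every $a\colon T\to B$. Then the composite $J\to\cB(T,B)_{/gk}$ of this functor with $\sigma_{k}$ is cofinal.
\end{lemma}
\begin{proof}
The source of the displayed map is $\colim_{j}\Map(a,g'h_{j})$. Using $\beta_{\sigma}$ and transposition, its target is
\[ \Map(a^{*},k^{*}g^{*}l_{\oplus})\simeq\Map(a^{*}l^{*},k^{*}g^{*})\simeq\Map(la,gk). \]
By \eqref{eq:compat}, these identifications turn it into the map of Lemma~\ref{lem:cofinal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maps}]
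Clearly (b) implies (c), and (c) implies (a) by Lemma~\ref{lem:converse} with $J=\cB(T,B')_{/k}$. Assume (a), fix $s\colon T\to X$, and consider the functor
\[ D:=\Fun(\cB(T,-),\cS)\colon\cB^{\op}\to\CATI. \]
It is left $L$-preadjointable, with $l_{\oplus}$ given by left Kan extension:
\[ (l_{\oplus}\phi)(g)\simeq\colim_{(h,\alpha)\in\cB(T,B)_{/g}}\phi(h). \]
The mate $\beta_{\sigma}$, evaluated at $k$, is the map on colimits induced by $\sigma_{k}$. Hence $D$ is $Q$-adjointable by (a).

For any $H\colon\cB^{\op}\to\CATI$, evaluating at $T$ and then at $\id_{T}$ gives a functor
\[ \MAP(H,D)\to\Fun(H(T),\cS),\qquad\nu\mapsto\bar\nu. \]
By (Y) it is an equivalence for representable $H$, and therefore for all $H$. We recover $\nu$ by $\nu(z)(g)\simeq\bar\nu(g^{*}z)$. For $H=G_{X}$, this shows that $\nu(\id_{X})$ is the restriction of $\bar\nu$ along $i\colon\cB(T,X)\to\cU_{Q}(X,T)$.

By \eqref{eq:free} there is an $L$-adjointable $\rho\colon G_{X}\to D$ with $\rho(\id_{X})\simeq\Map(s,-)$. For \emph{every} functor $\bar\nu\colon\cU_{Q}(X,T)\to\cS$, Lemma~\ref{lem:glue} gives
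\[ \Map(\bar\rho,\bar\nu)\simeq\Map(\Map(s,-),\,\bar\nu\circ i)\simeq\bar\nu(s^{*}), \]
where the composite is evaluation at $\id_{s}\in\bar\rho(s^{*})$. By the Yoneda lemma, $\bar\rho$ is corepresented by $s^{*}$, with universal element $\id_{s}$.

Restricting along $i$, we get an equivalence $\Map(s,-)\simeq\Map(s^{*},i(-))$ that preserves the identity, so it is the map induced by $i$. As $s$ was arbitrary, $i$ is locally fully faithful. Moreover, $\rho(z)(g)\simeq\Map(s^{*},g^{*}z)$, and the mate $l_{\oplus}\rho(z)\to\rho(l_{\oplus}z)$ evaluated at $g$ is the map \eqref{eq:gamma} for $u=s^{*}$. It is invertible because $\rho$ is $L$-adjointable.
\end{proof}

\subsection{The $(\infty,2)$-category of spans}\label{subsec:spans}
We can now determine when an \itcat{} of spans exists. The following definition prescribes the morphisms and 2-morphisms, but imposes no base change condition.

\begin{defn}\label{defn:spans}
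A left $L$-preadjointable functor $\Phi\colon\cB^{\op}\to\cX$ exhibits $\cX$ as an \emph{\itcat{} of $L$-spans} in $\cB$ if the following hold:
\begin{enumerate}
\item[(S1)] $\Phi$ is essentially surjective, and every morphism $\Phi X\to\Phi Y$ is equivalent to $l_{\oplus}s^{*}$ for a span $X\xleftarrow{s}B\xrightarrow{l}Y$ with $l\in L$.
\item[(S2)] For any two such spans, $\Phi$ and \eqref{eq:gamma} induce an equivalence
\[ \colim_{(h,\alpha)\in\cB(B,B')_{/l}}\Map(s,s'h)\isoto\Map(s^{*},l^{*}l'_{\oplus}s'^{*})\simeq\Map(l_{\oplus}s^{*},l'_{\oplus}s'^{*}). \]
\end{enumerate}
\end{defn}

If $\cB$ is an \icat{}, the source in (S2) is the usual space of maps of spans.

\begin{thm}\label{thm:spans}
An \itcat{} of $L$-spans in $\cB$ exists if and only if every cospan $(l,g)$ with $l\in L$ is completed by an exact $L$-square. In that case it is equivalent under $\cB^{\op}$ to $\cU_{Q}$, for every sufficient set $Q$ of exact $L$-squares.
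\end{thm}
\begin{proof}
If $Q$ is a sufficient set of exact squares, then $\cU_{Q}$ satisfies (S1) by Lemma~\ref{lem:gen} and (S2) by Theorem~\ref{thm:maps}.

Conversely, suppose that $\Phi\colon\cB^{\op}\to\cX$ satisfies (S1) and (S2). Taking $l$ and $l'$ to be identities in (S2) shows that $\Phi$ is locally fully faithful. Let $Q_{\Phi}$ be the set of $L$-squares whose mates are invertible in $\cX$. Given a cospan $(l,g)$, (S1) provides an equivalence $l'_{\oplus}g'^{*}\simeq g^{*}l_{\oplus}$ with $l'\in L$. This is the mate of a 2-morphism $g'^{*}l^{*}\to l'^{*}g^{*}$, which comes from $\cB$ by local full faithfulness. So $(l,g)$ is completed by a square in $Q_{\Phi}$.

We claim that every $\sigma\in Q_{\Phi}$ is exact. By (S2) and Lemma~\ref{lem:converse}, the functor $\sigma_{k}$ is cofinal when $k$ is the identity of $Y'$. For general $k\colon T\to Y'$, complete $(l',k)$ by some $\tau\in Q_{\Phi}$. The horizontal pasting $\pi$ of $\tau$ and $\sigma$ lies in $Q_{\Phi}$, and $\pi_{\id_{T}}\simeq\sigma_{k}\circ\tau_{\id_{T}}$. Since $\pi_{\id_{T}}$ and $\tau_{\id_{T}}$ are cofinal, so is $\sigma_{k}$.

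It remains to prove uniqueness. A functor under $\cB^{\op}$ between two \itcats{} of $L$-spans commutes with the maps in (S2), and is therefore an equivalence by (S1) and (S2). If $Q_{\mathrm{ex}}$ is the set of all exact $L$-squares, this applies to each of the functors
\[ \cX\leftarrow\cU_{Q_{\Phi}}\to\cU_{Q_{\mathrm{ex}}}\leftarrow\cU_{Q}. \qedhere \]
\end{proof}

\begin{ex}
If $\cB$ is an \icat{}, then all morphisms are discrete, and by Lemma~\ref{lem:fibres} the exact squares are the cartesian ones. We recover the universal property of spans of \cite{Mac,Ste}.
\end{ex}

\subsection{Distributive functors}\label{subsec:dist}
We turn to distributivity. In this subsection we extend the definitions of \cite[\S 2.4]{EH} to an \itcat{} $\cC$ and construct the \itcats{} of bispans. A square in $\cC$ is called \emph{cartesian} if every $\cC(T,-)$ takes it to a cartesian square of \icats{}.

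\begin{defn}
A \emph{span pair} $(\cC,L)$ consists of an \itcat{} $\cC$ and a class $L$ of morphisms that contains the equivalences and is closed under composition, such that all base changes of morphisms in $L$ exist and lie in $L$. A functor out of $\cC^{\op}$ is \emph{left $L$-adjointable} if it is adjointable for the cartesian $L$-squares. It is \emph{right $L$-adjointable} if it becomes left $L$-adjointable after reversing the 2-morphisms in its source and target.
\end{defn}

From now on we fix two span pairs $(\cC,F)$ and $(\cC,L)$.

\begin{defn}
Let $l\colon A\to Y$ be in $L$ and $f\colon Y\to Z$ in $F$. A \emph{distributivity diagram} for $l$ and $f$ is a commutative diagram
\begin{equation}\label{eq:dist}
\begin{tikzcd}[row sep=small]
 & V \arrow{dl}[swap]{\epsilon} \arrow{dd}{\tilde g} \arrow{r}{\tilde f} & W \arrow{dd}{g} \\
A \arrow{dr}[swap]{l} \\
 & Y \arrow{r}[swap]{f} & Z
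\end{tikzcd}
\end{equation}
with $g\in L$ and the square cartesian, such that for every $z\colon E\to Z$ the functor
\begin{equation}\label{eq:distprop}
\cC_{/Z}(E,W)\to\cC_{/Y}(E\times_{Z}Y,A),\qquad w\mapsto\epsilon\circ(w\times_{Z}Y),
\end{equation}
is an equivalence. We call $(\cC,F,L)$ a \emph{bispan triple} if there is such a diagram for all $l$ and $f$.
\end{defn}

\begin{notation}
We define an \itcat{} $\cA=\SPAN^{P}_{F}(\cC)$ under $\cC^{\op}$ in two situations.
\begin{enumerate}[(I)]
\item Let $\cC$ be an \icat{}, and let $P$ be the class of morphisms of a wide subcategory $\cC_{P}$ that is closed under all base changes that exist. Recall that $\SPAN_{F}(\cC)$ has as morphisms the spans $X\leftarrow E\to T$ with right leg in $F$, composed by pullback, and as 2-morphisms the maps of spans. Whiskering a map of spans replaces it by a base change. So the 2-morphisms whose underlying map is in $P$ define a sub-\itcat{} $\cA\subseteq\SPAN_{F}(\cC)^{\twop}$.
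\item Let $\cC$ be any \itcat{}, and write $P=\all$. We let $\cA$ corepresent the right $F$-adjointable functors; it is obtained by applying Proposition~\ref{propn:exists} to $\cC^{\twop}$ and reversing 2-morphisms again.
\end{enumerate}
By the universal property of spans \cite[Theorem 2.2.7]{EH}, the two definitions agree when both apply. In both cases each $f\in F$ gives a morphism $f_{\otimes}$ of $\cA$, which in case (II) is the right adjoint of $f^{*}$. These morphisms satisfy base change, and every morphism of $\cA$ has the form $f_{\otimes}s^{*}$ (in case (II), by Lemma~\ref{lem:gen}).

We put $\cB:=\cA^{\op}$, and write $L$ also for the class of morphisms of $\cB$ equivalent to those coming from $L$. We keep writing composites in $\cA$. Thus for $l\colon B\to Y$ in $L$ and $v\in\cA(Y,T)$, an object of $\cB(T,B)_{/v}$ is a morphism $u\in\cA(B,T)$ with a 2-morphism $ul^{*}\to v$.
\end{notation}

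A distributivity diagram gives an equivalence $\tilde f_{\otimes}\epsilon^{*}l^{*}\simeq\tilde f_{\otimes}\tilde g^{*}\simeq g^{*}f_{\otimes}$ in $\cA$. This is an $L$-square in $\cB$ with vertical sides $g$ and $l$, which we call a \emph{distributivity square}. Its mate is the distributivity transformation
\begin{equation}\label{eq:disttr}
g_{\oplus}\tilde f_{\otimes}\epsilon^{*}\to f_{\otimes}l_{\oplus}.
\end{equation}

\begin{defn}
Let $Q$ consist of the distributivity squares and the images in $\cB$ of the cartesian $L$-squares of $\cC$. A functor $\cA\to\cX$ is \emph{$L$-distributive} if it is $Q$-adjointable. We define
\[ \BISPAN^{P}_{F,L}(\cC):=\cU_{Q}. \]
\end{defn}

\begin{propn}\label{propn:univ}
\leavevmode
\begin{enumerate}[(i)]
\item Restriction identifies $\FUN(\BISPAN^{P}_{F,L}(\cC),\cX)$ with the \itcat{} of $L$-distributive functors $\SPAN^{P}_{F}(\cC)\to\cX$ and $L$-adjointable transformations.
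\item For $P=\all$, restriction further identifies it with a locally full sub-\itcat{} of $\FUN(\cC^{\op},\cX)$. Its objects are the left $L$-adjointable and right $F$-adjointable functors for which all the maps \eqref{eq:disttr} are invertible, and its morphisms are the transformations that commute with all $l_{\oplus}$ and $f_{\otimes}$ via the mates.
\item If $(\cC,F,L)$ is a bispan triple, then every morphism of $\BISPAN^{P}_{F,L}(\cC)$ is equivalent to $l_{\oplus}f_{\otimes}s^{*}$ for a bispan \eqref{eq:bispan} with $f\in F$ and $l\in L$.
\end{enumerate}
\end{propn}
\begin{proof}
Part (i) is Proposition~\ref{propn:exists}, and (ii) follows by combining it with the universal property of $\cA$. For (iii), by Lemma~\ref{lem:gen} we need only see that $Q$ is sufficient. To complete a cospan $(l,f_{\otimes}s^{*})$, take the base change $l'$ of $l$ along $s$, and paste this cartesian square with the distributivity square for $l'$ and $f$.
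\end{proof}

\subsection{The $(\infty,2)$-category of bispans}
In this subsection we are in situation (I), and our goal is to finish the proof of Theorem~\ref{thm:A}.

\begin{construction}
Write $\cU:=\BISPAN^{P}_{F,L}(\cC)$, and let $\cC^{L}_{/Y}\subseteq\cC_{/Y}$ be the full subcategory on the morphisms in $L$. Let $\Bisp^{P}(X,Y)\to\cC^{L}_{/Y}$ be the cartesian fibration for the functor $B\mapsto\cA(X,B)$. Its objects are the bispans \eqref{eq:bispan}, and its morphisms are the diagrams \eqref{eq:mor} with $k\in P$.

Let $\cE\to\cC^{L}_{/Y}$ be the cartesian fibration for $B\mapsto\cU(X,B)$. Since $\id_{Y}$ is terminal, we have $\Map_{\cE}((l,z),(\id_{Y},z'))\simeq\Map(z,l^{*}z')$. So the inclusion of the fibre $\cU(X,Y)$ into $\cE$ has a left adjoint $(l,z)\mapsto l_{\oplus}z$. Composing it with the functor $\Bisp^{P}(X,Y)\to\cE$ induced by $i$, we get
\[ \Lambda\colon\Bisp^{P}(X,Y)\to\cU(X,Y),\qquad(s,f,l)\mapsto l_{\oplus}f_{\otimes}s^{*}. \]
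\end{construction}

\begin{thm}\label{thm:bispan}
Let $\cC$ be an \icat{}, with $F$, $L$ and $P$ as in \S\ref{subsec:dist}.
\begin{enumerate}[(i)]
\item The functor $\Lambda$ is fully faithful for all $X$ and $Y$.
\item It is an equivalence for all $X$ and $Y$ if and only if $(\cC,F,L)$ is a bispan triple.
\item For a bispan triple, the underlying \icat{} of $\BISPAN^{P}_{F,L}(\cC)$ does not depend on $P$, and is the \icat{} of bispans of \cite{EH}.
\end{enumerate}
\end{thm}

To apply our results on spans, we need to identify some exact squares in $\cB$. The following refines the description of pullbacks in $\Span_{F}(\cC)^{\op}$ from \cite[\S 2.5]{EH}.

\begin{propn}\label{propn:exact1}
\leavevmode
\begin{enumerate}[(i)]
\item Every $l\colon B\to Y$ in $L$ is discrete in $\cB$. The fibre of $\cB(T,B)\to\cB(T,Y)$ at a span $Y\leftarrow E\to T$ is the space $\cC_{/Y}(E,B)$.
\item Every square in $Q$ is exact.
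\item Let $l\colon A\to Y$ be in $L$ and $f\colon Y\to Z$ in $F$. If the cospan $(l,f_{\otimes})$ in $\cB$ is completed by an exact $L$-square, then $l$ and $f$ have a distributivity diagram.
\end{enumerate}
\end{propn}
\begin{proof}
The \icat{} $\cB(T,Y)$ is the opposite of $\cC_{/Y}\times_{\cC}\cC_{P}\times_{\cC}\cC^{F}_{/T}$. Hence $\cB(T,B)\to\cB(T,Y)$ is the opposite of a base change of the right fibration $\cC_{/B}\to\cC_{/Y}$, which proves (i). By Lemma~\ref{lem:fibres}, an $L$-square in $\cB$ is therefore exact if and only if it commutes and induces equivalences on these fibres. This holds for the cartesian squares of $\cC$.

Now consider a commutative $L$-square that completes $(l,f_{\otimes})$, with second vertical side $g\colon W\to Z$. It amounts to a point in the fibre of $\cB(W,A)\to\cB(W,Y)$ at $g^{*}f_{\otimes}$. By (i) this is a map $\epsilon\colon W\times_{Z}Y\to A$ over $Y$, that is, a diagram of the shape \eqref{eq:dist}. Since spans compose by pullback, the map that the square induces on fibres at a span $Z\leftarrow E\to T$ is \eqref{eq:distprop}. Every $E\to Z$ occurs in such a span, with $T=E$. So the square is exact if and only if the diagram is a distributivity diagram. This proves (iii) and the rest of (ii).
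\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bispan}]
Consider objects $(l,u)$ and $(l',u')$ of $\Bisp^{P}(X,Y)$, where $u\in\cA(X,B)$ and $u'\in\cA(X,B')$. On mapping spaces, $\Lambda$ is given by applying $i$ and composing with the unit $(l',u')\to(\id_{Y},l'_{\oplus}u')$ in $\cE$. It is therefore the map
\[ \colim_{h\in\cC_{/Y}(B,B')}\Map_{\cA(X,B)}(u,h^{*}u')\to\Map_{\cU(X,B)}(u,l^{*}l'_{\oplus}u') \]
induced by the cocone $\theta$. By Proposition~\ref{propn:exact1}(i), the indexing space is cofinal in $\cB(B,B')_{/l}$. By Proposition~\ref{propn:exact1}(ii) and Theorem~\ref{thm:maps}, the map is an equivalence. This proves (i).

For a bispan triple, $\Lambda$ is essentially surjective by Proposition~\ref{propn:univ}(iii). Conversely, if $\Lambda$ is always essentially surjective, then $i\colon\cB^{\op}\to\cU$ satisfies (S1), and it satisfies (S2) by Theorem~\ref{thm:maps}. By Theorem~\ref{thm:spans}, every cospan $(l,f_{\otimes})$ is completed by an exact $L$-square. Proposition~\ref{propn:exact1}(iii) now shows that we have a bispan triple, which proves (ii).

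If $P_{0}$ is the class of equivalences, then $\BISPAN^{P_{0}}_{F,L}(\cC)$ has the same universal property as the \itcat{} of \cite[Theorem 2.5.1]{EH}. The canonical functor from it to $\cU$ is essentially surjective. By (ii), it is given on mapping \icats{} by the inclusions $\Bisp^{P_{0}}(X,Y)\to\Bisp^{P}(X,Y)$, which are equivalences on underlying $\infty$-groupoids. This proves (iii).
\end{proof}

\begin{ex}
Let $\cC$ be the category of finite $G$-sets for a non-trivial finite group $G$. Let $F$ contain all maps, and let $L$ consist of the maps that preserve stabilizers. The dependent product of the fold map $G\amalg G\to G$ along $G\to *$ is the set of subsets of $G$, on which $G$ acts non-trivially. So this is not a bispan triple. Theorem~\ref{thm:bispan} still describes the 2-morphisms between bispans, and it shows that bispans are not closed under composition.
\end{ex}

\begin{remark}
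When $(\cC,F,L)$ is not a bispan triple, we do not compute the 2-morphisms whose source is not a bispan.
\end{remark}

\subsection{Bispans in an $(\infty,2)$-category}
We now pass to situation (II), and our goal is to finish the proof of Theorem~\ref{thm:B}.

Let $\Phi\colon\cC^{\op}\to\cX$ be a functor with left adjoints $l_{\oplus}$ along $L$ and right adjoints $f_{\otimes}$ along $F$. For bispans $(s,f,l)$ and $(s',f',l')$ from $X$ to $Y$, the cocone $\theta$ and the adjunction $l_{\oplus}\dashv l^{*}$ give a map
\begin{equation}\label{eq:a}
\colim_{h\in\cC_{/Y}(B,B')}\Map(f_{\otimes}s^{*},\,h^{*}f'_{\otimes}s'^{*})\to\Map(l_{\oplus}f_{\otimes}s^{*},\,l'_{\oplus}f'_{\otimes}s'^{*}).
\end{equation}
Dually, for a span $X\xleftarrow{s''}E''\xrightarrow{f''}B$ with $f''\in F$ we get a map
\begin{equation}\label{eq:b}
\colim_{k\in\cC_{/B}(E'',E)^{\op}}\Map(sk,s'')\to\Map(f_{\otimes}s^{*},\,f''_{\otimes}s''^{*}).
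\end{equation}
If $\Phi$ is right $F$-adjointable, then each term in the source of \eqref{eq:a} is the target of \eqref{eq:b} for $E''=E'\times_{B'}B$. When both maps are equivalences, we thus obtain the formula of Theorem~\ref{thm:B}.

\begin{thm}\label{thm:bispan2}
The maps \eqref{eq:a} and \eqref{eq:b} are all equivalences in $\BISPAN^{\all}_{F,L}(\cC)$ if and only if, in $\cC$, the morphisms in $L$ have cofinal fibres and those in $F$ have coinitial fibres.
\end{thm}

We first assume these conditions on $L$ and $F$, and show that the squares in $Q$ are exact. By Lemma~\ref{lem:fibres}, the cartesian $F$-squares are exact in $\cC^{\twop}$. So Theorem~\ref{thm:maps} applies to $\cA$. It says that $\cC^{\op}\to\cA$ is locally fully faithful, and that for $f\colon E\to B$ in $F$, $g\colon T\to B$, $s\colon T\to X$ and $z\in\cA(X,E)$, the canonical cone $g^{*}f_{\otimes}\to k^{*}$ induces an equivalence
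\begin{equation}\label{eq:dual}
\colim_{k\in\cC_{/B}(T,E)^{\op}}\Map(k^{*}z,s^{*})\isoto\Map(g^{*}f_{\otimes}z,s^{*}).
\end{equation}

\begin{lemma}\label{lem:key}
Let $l\colon A\to Y$ be in $L$, and let $Y\xleftarrow{s}E\xrightarrow{p}T$ be a span with $p\in F$. Then the functor
\[ \cC_{/Y}(E,A)\to\cB(T,A)_{/p_{\otimes}s^{*}},\qquad a\mapsto(p_{\otimes}a^{*},\ p_{\otimes}a^{*}l^{*}\simeq p_{\otimes}s^{*}), \]
is cofinal.
\end{lemma}
\begin{proof}
This functor is the composite
\[ \cC_{/Y}(E,A)\to\cC(E,A)_{/s}\to\cB(E,A)_{/s^{*}}\xrightarrow{p_{\otimes}}\cB(T,A)_{/p_{\otimes}s^{*}}. \]
The first factor is cofinal by assumption. The adjunction $p^{*}\dashv p_{\otimes}$ acts by postcomposition, and so commutes with precomposition by $l^{*}$. Hence the third factor has a left adjoint, which takes $(u,\ ul^{*}\to p_{\otimes}s^{*})$ to $(p^{*}u,\ p^{*}ul^{*}\to s^{*})$, and it is cofinal too.

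For the second factor, by Lemma~\ref{lem:cofinal} we must show that
\[ c_{u}\colon\colim_{(a,\alpha)\in\cC(E,A)_{/s}}\Map(u,a^{*})\to\Map(ul^{*},s^{*}) \]
is an equivalence for every $u\in\cA(A,E)$. If $u=t^{*}$ comes from $\cC$, then by local full faithfulness $c_{u}$ is the map $\colim_{(a,\alpha)}\Map(t,a)\to\Map(lt,s)$. This is an equivalence by Lemma~\ref{lem:cofinal}, applied to the identity of $\cC(E,A)_{/s}$. In general $u\simeq q_{\otimes}t^{*}$ with $q\colon E'\to E$ in $F$. The map $c_{u}$ is natural in $u$. Applying \eqref{eq:dual} to its source with $z=t^{*}$ and to its target with $z=t^{*}l^{*}$, we see that $c_{u}$ is the colimit of the maps $c_{(tk)^{*}}$ over $k\in\cC_{/E}(E,E')^{\op}$. It is therefore an equivalence.
\end{proof}

\begin{propn}\label{propn:exact2}
Under the same assumptions, every square in $Q$ is exact in $\cB$.
\end{propn}
\begin{proof}
Let $\sigma$ be a cartesian $L$-square \eqref{eq:square} in $\cC$, and write a given $v\in\cB(T,Y')$ as $p_{\otimes}s^{*}$ with $s\colon E\to Y'$. We have a commutative square
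\[
\begin{tikzcd}
\cC_{/Y'}(E,B') \arrow{r}{\sim} \arrow{d} & \cC_{/Y}(E,B) \arrow{d} \\
\cB(T,B')_{/v} \arrow{r}{\sigma_{v}} & \cB(T,B)_{/vg^{*}}.
\end{tikzcd}
\]
The vertical functors are cofinal by Lemma~\ref{lem:key}, so $\sigma_{v}$ is cofinal.

Next let $\sigma$ be the distributivity square of \eqref{eq:dist}, and write a given $v\in\cB(T,Z)$ as $p_{\otimes}z^{*}$ with $z\colon E\to Z$. Put $E':=E\times_{Z}Y$, with projections $f'\colon E'\to E$ and $z'\colon E'\to Y$. Base change gives $vf_{\otimes}\simeq(pf')_{\otimes}z'^{*}$. So Lemma~\ref{lem:key} provides the two cofinal vertical functors in the square
\[
\begin{tikzcd}
\cC_{/Z}(E,W) \arrow{r}{\sim} \arrow{d} & \cC_{/Y}(E',A) \arrow{d} \\
\cB(T,W)_{/v} \arrow{r}{\sigma_{v}} & \cB(T,A)_{/vf_{\otimes}},
\end{tikzcd}
\]
whose top row is \eqref{eq:distprop}. It suffices to show that this square commutes.

For $w\in J:=\cC_{/Z}(E,W)$, let $w'\colon E'\to V$ be its base change. The two composites take $w$ to $p_{\otimes}w^{*}\tilde f_{\otimes}\epsilon^{*}$ and to $p_{\otimes}f'_{\otimes}w'^{*}\epsilon^{*}$. These are identified by the base change equivalence $w^{*}\tilde f_{\otimes}\simeq f'_{\otimes}w'^{*}$. The identification respects the maps to $vf_{\otimes}$, because mates are compatible with pasting: the composite
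\[ z^{*}f_{\otimes}\simeq w^{*}g^{*}f_{\otimes}\simeq w^{*}\tilde f_{\otimes}\tilde g^{*}\simeq f'_{\otimes}w'^{*}\tilde g^{*}\simeq f'_{\otimes}z'^{*} \]
is the base change equivalence for $f$ and $z$. To make all of this natural in $w$, carry out the same calculation in the \itcat{} obtained from $\cA$ by applying $\Fun(J,-)$ to its mapping \icats{}. There the families $w^{*}$ and $w'^{*}$ are single morphisms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bispan2}]
Assume the conditions on $L$ and $F$. By Proposition~\ref{propn:exact2}, Theorem~\ref{thm:maps} applies to $\cA\to\BISPAN^{\all}_{F,L}(\cC)$. This functor is then locally fully faithful, so \eqref{eq:b} is an equivalence by \eqref{eq:dual} with $g=f''$. The map \eqref{eq:a} is obtained from the equivalence \eqref{eq:gamma}, with $u=f_{\otimes}s^{*}$, by restricting the colimit along $\cC_{/Y}(B,B')\to\cB(B,B')_{/l^{*}}$. This functor is cofinal by Lemma~\ref{lem:key} with $p=\id$.

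Conversely, suppose that \eqref{eq:a} and \eqref{eq:b} are always equivalences. Taking $f$ and $f''$ to be identities in \eqref{eq:b}, we see that $\cC^{\op}\to\BISPAN^{\all}_{F,L}(\cC)$ is locally fully faithful. Let $l\colon B\to Y$ be in $L$, let $g\colon Y'\to Y$, and form the cartesian square \eqref{eq:square}. For $a\colon Y'\to B$, consider \eqref{eq:a} for the bispans $(a,\id,\id)$ and $(g',\id,l')$ from $B$ to $Y'$. That it is an equivalence is the hypothesis of Lemma~\ref{lem:converse}, applied in $\cC$ with $k=\id_{Y'}$ and $J=\cC_{/Y'}(Y',B')\simeq\cC_{/Y}(Y',B)$. Hence $\cC_{/Y}(Y',B)\to\cC(Y',B)_{/g}$ is cofinal, and $l$ has cofinal fibres. The same argument in $\cC^{\twop}$, using \eqref{eq:b} with $f''$ an identity, shows that the morphisms in $F$ have coinitial fibres.
\end{proof}

\section{Examples of distributive functors}

\subsection{Bispans in $\infty$-topoi and internal polynomial functors}\label{subsec:topos}
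In this subsection $\cC$ is a locally cartesian closed \icat{} with a terminal object. We take $F$ and $L$ to contain all morphisms and omit them from the notation. We write $\BISPAN(\cC)$ for the \itcat{} with only the cartesian 2-morphisms. Our goal is to embed $\BISPAN^{\all}(\cC)$ in the \itcat{}
\[ \CAT_{\cC}:=\FUN(\cC^{\op},\CATI). \]

For $X\in\cC$, define $\Omega^{X}\in\CAT_{\cC}$ by $\Omega^{X}(S):=\cC_{/S\times X}$. If $\cC$ is an $\infty$-topos, then $\Omega^{X}$ is a sheaf by descent, and it is the internal version of the slice $\cC_{/X}$.

For $g\colon X\to Y$, the pullback $g^{*}\colon\Omega^{Y}\to\Omega^{X}$ has objectwise a left adjoint $g_{!}$ and a right adjoint $g_{*}$. These satisfy base change, so by (F) they are adjoints in $\CAT_{\cC}$. The functor $X\mapsto\Omega^{X}$ satisfies the conditions of Proposition~\ref{propn:univ}(ii). Indeed, these can be checked at each $S$; the functor $S\times(-)$ preserves cartesian squares and distributivity diagrams \cite[Lemma 2.5.18]{EH}, and $X\mapsto\cC_{/X}$ is distributive \cite[Proposition 3.3.1]{EH}. We therefore get a functor
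\[ \Omega\colon\BISPAN^{\all}(\cC)\to\CAT_{\cC},\qquad(s,f,l)\mapsto l_{!}f_{*}s^{*}. \]

\begin{defn}
Let $\phi\colon\Omega^{X}\to\Omega^{Y}$ be a morphism in $\CAT_{\cC}$, and let $l\colon B\to Y$ be its value at the terminal object of $\Omega^{X}(*)$. Applying $\phi$ to the maps to terminal objects, we get a factorization $\phi\simeq l_{!}\psi$ with $\psi\colon\Omega^{X}\to\Omega^{B}$. Following \cite{KK}, we call $\phi$ a \emph{local right adjoint} if $\psi$ has a left adjoint in $\CAT_{\cC}$. A 2-morphism in $\CAT_{\cC}$ is \emph{cartesian} if at every $S\in\cC$ its naturality squares are cartesian.
\end{defn}

\begin{thm}\label{thm:topos}
The functor $\Omega$ is locally fully faithful, and the morphisms in its image are precisely the local right adjoints. It restricts to an equivalence between $\BISPAN(\cC)$ and the sub-\itcat{} of $\CAT_{\cC}$ formed by the objects $\Omega^{X}$, the local right adjoints, and the cartesian 2-morphisms.
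\end{thm}

We need a form of the internal Yoneda lemma (compare \cite{Martini}). Let $\delta\in\Omega^{B}(B)$ be the diagonal of $B$.

\begin{lemma}\label{lem:yoneda}
Suppose that $\psi\colon\Omega^{X}\to\Omega^{B}$ has a left adjoint $\lambda$, and put $e:=\lambda(\delta)\in\Omega^{X}(B)$. For every $\phi\colon\Omega^{X}\to\Omega^{B}$, evaluating at $e$ and composing with the unit gives an equivalence
\[ \Map(\psi,\phi)\isoto\Map_{\Omega^{B}(B)}(\delta,\phi(e)). \]
\end{lemma}
\begin{proof}
A morphism $\Omega^{X}\to\Omega^{B}$ is the same as a morphism from $H:=\Map_{\cC}(-,B)\times\Omega^{X}$ to the functor $S\mapsto\cC_{/S}$. The latter is a full subfunctor of $S\mapsto\Fun((\cC_{/S})^{\op},\cS)$. By \cite[Theorem 7.8]{BDGNS}, morphisms from $H$ to this larger functor are equivalent to functors $\cE\to\cS$, where $\cE\to\cC^{\op}$ is the cocartesian fibration for $H$. We thus have a fully faithful functor $\phi\mapsto\hat\phi$ from $\MAP(\Omega^{X},\Omega^{B})$ to $\Fun(\cE,\cS)$. For $t\colon S\to B$ and $\xi\in\Omega^{X}(S)$ it is given by
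\[ \hat\phi(S,t,\xi)\simeq\Map_{\Omega^{B}(S)}(\delta|_{t},\phi(\xi)), \]
where $|_{t}$ denotes restriction along $t$. By adjunction,
\[ \hat\psi(S,t,\xi)\simeq\Map(e|_{t},\xi)\simeq\Map_{\cE}((B,\id,e),(S,t,\xi)). \]
So $\hat\psi$ is corepresented by $(B,\id,e)$, with the unit as universal element, and the claim follows from the Yoneda lemma in $\cE$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:topos}]
For a span $X\xleftarrow{s}E\xrightarrow{f}B$, the morphism $f_{*}s^{*}$ has the left adjoint $s_{!}f^{*}$, which takes $\delta$ to $e=(f,s)\colon E\to B\times X$. Every object of $\Omega^{X}(B)$ has this form, and by Lemma~\ref{lem:yoneda} a right adjoint $\psi$ is determined by $e$. So the right adjoints $\Omega^{X}\to\Omega^{B}$ are exactly the morphisms $f_{*}s^{*}$. As these preserve terminal objects, the local right adjoints are exactly the morphisms $l_{!}f_{*}s^{*}$.

Every morphism of $\BISPAN^{\all}(\cC)$ is a bispan, and the maps \eqref{eq:a} and \eqref{eq:b} are equivalences there by Theorem~\ref{thm:bispan2}. They are compatible with $\Omega$, so for local full faithfulness it suffices to show that they are also equivalences in $\CAT_{\cC}$.

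For \eqref{eq:a}, put $D:=f'_{*}s'^{*}(e)\in\cC_{/B\times B'}$. By Lemma~\ref{lem:yoneda}, the term of the source indexed by $h$ is the space of lifts of $(\id,h)\colon B\to B\times B'$ to $D$. Likewise, the target $\Map(f_{*}s^{*},l^{*}l'_{!}f'_{*}s'^{*})$ is the space of lifts of $(\id,l)\colon B\to B\times Y$ to $D$. The latter space maps to $\cC_{/Y}(B,B')$, and \eqref{eq:a} expresses it as the colimit of its fibres.

For \eqref{eq:b}, put $e'':=(f'',s'')$. The source is the space $\Map(e'',e)$ of maps over $B\times X$. By Lemma~\ref{lem:yoneda}, the target is identified with the same space by passing to left adjoints and evaluating at $\delta$. The map \eqref{eq:b} takes $k$ to the unit $f_{*}s^{*}\to f_{*}k_{*}k^{*}s^{*}$. On left adjoints this becomes the counit $s_{!}k_{!}k^{*}f^{*}\to s_{!}f^{*}$, whose value at $\delta$ is $k$, naturally in $k$. So \eqref{eq:b} is an equivalence.

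Finally, $\Omega$ takes the diagram \eqref{eq:mor} to the image under $l'_{!}$ of
\[ h_{!}f_{*}s^{*}\xrightarrow{h_{!}\kappa}h_{!}h^{*}f'_{*}s'^{*}\to f'_{*}s'^{*}, \]
where $\kappa$ is induced by $k$. The counit of $h_{!}\dashv h^{*}$ is cartesian, and $h_{!}$ and $l'_{!}$ preserve and reflect cartesian squares. So this 2-morphism is cartesian if and only if $\kappa$ is. Since $\kappa$ is invertible on terminal objects, it is cartesian if and only if it is invertible. By local full faithfulness this happens exactly when $k$ is invertible. The last claim now follows from Theorem~\ref{thm:bispan}.
\end{proof}

\subsection{Bispans of $\infty$-categories and limits of colimits}
We end with an example in which the base has non-invertible 2-morphisms. Let $\cC$ be the \itcat{} of small \icats{}, let $F$ consist of the cartesian fibrations, and let $L$ consist of the left fibrations.

\begin{propn}
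The triple $(\cC,F,L)$ is a bispan triple that satisfies the conditions of Theorem~\ref{thm:bispan2}.
\end{propn}
\begin{proof}
Both classes are closed under composition and base change, and are preserved by $\Fun(T,-)$. This gives the span pairs and the conditions on fibres. Let $l\colon A\to Y$ be in $L$ and $f\colon Y\to Z$ in $F$. Cartesian fibrations are exponentiable \cite{AF}, so there is a diagram \eqref{eq:dist} for which \eqref{eq:distprop} is an equivalence on underlying $\infty$-groupoids. Replacing $E$ by $E\times\Delta^{n}$ shows that it is an equivalence of \icats{}.

It remains to see that $g$ is a left fibration, that is, right orthogonal to $\{0\}\to\Delta^{1}$. Let $M\to\Delta^{1}$ be a base change of $f$. By adjunction, we need $l$ to be right orthogonal to the inclusion $M_{0}\to M$ of the fibre at $0$. Cartesian transport is right adjoint to this inclusion, so it is coinitial, and left fibrations are right orthogonal to coinitial functors.
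\end{proof}

\begin{cor}
Let $\cV$ be an \icat{} with small limits and with colimits indexed by spaces. The functor $X\mapsto\Fun(X,\cV)$ extends to $\BISPAN^{\all}_{F,L}(\cC)$ if and only if for every left fibration $A\to J$ of small \icats{} and every $\phi\colon A\to\cV$, the canonical map
\[ \colim_{w\in\lim_{j}A_{j}}\ \lim_{j\in J}\phi(w_{j})\to\lim_{j\in J}\ \colim_{a\in A_{j}}\phi(a) \]
is an equivalence. The extension is then unique. This condition holds for $\cV=\cS$.
\end{cor}
\begin{proof}
Left Kan extensions along left fibrations and right Kan extensions along cartesian fibrations are computed on fibres, so they exist and satisfy base change. The distributivity transformation \eqref{eq:disttr}, evaluated at a point $z\in Z$, is the displayed map for the restriction of $l$ to $J=Y_{z}$. The first two claims now follow from Proposition~\ref{propn:univ}(ii). For $\cV=\cS$, both sides map to $\lim_{j}A_{j}$, and on the fibres at $w$ we get the identity of $\lim_{j}\phi(w_{j})$.
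\end{proof}

\end{document}
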